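\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\jr}{\langle r\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Non-linear asymptotic stability of non-topological solitons in
field theories with kinetic self-coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scalar field theories whose lagrangian is a function of the kinetic
term support finite-energy point-charge solitons in three space
dimensions, which are known to be linearly stable. We prove their
asymptotic stability under the full non-linear field equations, for
smooth models with a coulombian far field and an integrable power-like
singularity of the field strength at the center. Every sufficiently
small smooth perturbation, initially supported in a compact set away
from the charge, evolves for all time, forms no shocks and is radiated
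to infinity. The field returns uniformly to the soliton. No symmetry of
the perturbation and no smallness of the charge or of the self-coupling
are assumed, and the result holds for any number of field components.
We also show that in each of the five other families of the known
classification, the scalar Born-Infeld model included, perturbations
with arbitrarily small gradient make the evolution equation singular.
When the central field strength is finite they can also lower the
energy.
\end{abstract}

\maketitle

Born and Infeld (BI) showed that a non-linear lagrangian can give a
finite energy to the field of a point charge \cite{born}. Solutions of
this kind now appear in several areas, among them: a) The description
of strings ending on branes \cite{gibbons}. b) The construction of
particle-like solutions which evade Derrick's theorem
\cite{dr07,dr09}. c) The kinetic screening of scalar forces in modified
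gravity \cite{bdz,bv}. In all of them the static field is useful only
if it survives being disturbed. Diaz-Alonso and Rubiera-Garcia
\cite{dr07,dr09} classified the scalar models with kinetic
self-coupling which have static spherically symmetric
(\underline{SSS}) solutions of finite energy, and established the
linear stability of these solutions at fixed charge. They inferred that
the soliton keeps its identity in weak fields. For a quasilinear
equation this inference needs a proof, since arbitrarily small waves
may develop singularities \cite{john}. Here, moreover, the waves can
focus on a point where the coefficients of the equation are infinite.

Later work on these models has treated linear radial waves around
extended sources and has followed spherically symmetric evolutions
numerically \cite{bv,terhaar}. Non-linear stability theorems exist for
the BI vacuum \cite{speck}, for quasilinear waves on various smooth
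backgrounds \cite{yang,dhrt} and, in codimension one, for the catenoid
\cite{oh}. For backgrounds with a conic singularity there is a general
theory of linear waves, local in time \cite{hintz}. To our knowledge,
non-linear stability has not been proved for any of the solitons of
Ref.~\cite{dr07}, even in spherical symmetry. The aim of this work is
to prove it without symmetry. We use the known strategy of pairing
Morawetz estimates \cite{morawetz} with decay in the radius
\cite{kss,ms}, and we allow lower-order errors in the top-order
estimate, as in \cite{dhrt}. The new part is the control of the
singular center, which turns out to rest on the same inequality that
makes the soliton energy finite.

Let us begin with one scalar field and the lagrangian $L=f(X)$, where
$X=\partial_\alpha\phi\,\partial^\alpha\phi=\phi_t^2-|\nabla\phi|^2$.
Dots on $f$ denote derivatives. With a charge $\Lambda>0$ at rest at
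the origin, the field equation is
\begin{equation}
\partial_\alpha[\dot f(X)\partial^\alpha\phi]=-4\pi\Lambda\,\delta^3(x)
\label{field}
\end{equation}
in the sense of distributions. The strength $p(r)=\phi_0'(r)$ of the
SSS solution $\phi_0$ obeys
\begin{equation}
r^2p\,\dot f(-p^2)=\Lambda .
\label{sss}
\end{equation}
In the classification of \cite{dr07}, $p$ either diverges as an
integrable power at the center (\underline{case A-1}) or has a finite
limit there (\underline{case A-2}). At infinity it decays more slowly
than the Coulomb field (\underline{case B-1}), like it
(\underline{case B-2}) or faster (\underline{case B-3}).

We assume that $f$ is $C^\infty$ on $(-\infty,X_+)$ for some $X_+>0$,
that $f(0)=0$, and that
\begin{gather}
\dot f>0,\qquad \dot f+2X\ddot f>0\qquad(X\le0),\label{H1}\\
\frac{X\ddot f}{\dot f}\to\nu>\frac12,\quad
\frac{X^jf^{(j+1)}}{\dot f}=O(1)\quad(X\to-\infty),\label{H2}
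\end{gather}
the last condition for each $j\geq1$. Conditions (\ref{H1}) are those
of linear stability. Together with (\ref{H2}) they describe the smooth
models of type A-1, B-2 whose asymptotic behavior may be
differentiated, and they also allow logarithmic corrections. Every
polynomial of degree at least two which satisfies (\ref{H1}) and
$f(0)=0$ qualifies. Examples are
\begin{equation}
L=X/2-\gamma_0(-X)^j,\qquad\gamma_0>0,\quad j=2,3,\dots,
\end{equation}
which include the polynomial members of the family $L_1$ of
\cite{dr07} and the polynomial screening models of \cite{bv}.

We need some properties of the soliton. By (\ref{H1}) and (\ref{H2}),
Eq.~(\ref{sss}) defines a smooth $p$ which decreases from $\infty$ to
$0$. Evaluating at $X_0=-p^2$, put
\begin{gather*}
a=\dot f,\qquad b=\dot f+2X_0\ddot f,\qquad c^2=b/a,\\
m=r^2a=\Lambda/p,\qquad n=r^2b .
\end{gather*}
The radial speed $c$ lies between two positive constants, and
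$rp'=-2p/c^2$. It follows by induction that $(r\partial_r)^j$, applied
to $p$, $a$ or $b$, is bounded by a multiple of the same function. At
infinity $p=O(r^{-2})$, and
\begin{equation}
a-\dot f(0),\ \ b-\dot f(0),\ \ ra',\ \ rb'=O(r^{-4}).
\label{far}
\end{equation}
At the center $c^2\to1+2\nu$. Since $(r\partial_r)^2c$ is bounded, this
implies $rc'\to0$. Hence, as $r\to0$,
\begin{equation}
\frac{rm'}{m},\ \frac{rn'}{n}\ \to\ \kappa=\frac{2}{1+2\nu}\in(0,1).
\label{near}
\end{equation}
Thus $p=r^{-\kappa+o(1)}$. The inequality $\kappa<1$ makes $p$
integrable and the energy finite.

We write $\lesssim$ for inequalities up to a constant depending only on
$f$ and $\Lambda$, and $\asymp$ when both directions hold. Let $d\omega$
be the element of solid angle, and set
\begin{gather*}
\jr=1+r,\qquad\varrho=r/\jr,\qquad\sigma=(1+p)/\jr,\\
d\mu=a\,d^3x=m\,dr\,d\omega,\qquad\|v\|^2=\int|v|^2d\mu .
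\end{gather*}
The energy space $\cH$ is the completion of $C_c^\infty(\mathbb R^3)$
in the norm $\|\nabla v\|$. Since $1/m$ is integrable at the center,
the Schwarz inequality gives, for each $R\ge1$,
\begin{equation}
\sup_{r<2R}\int v^2d\omega\le C_R\Big(\int_{r<2R}\!\!v_r^2\,d\mu
+\int_{R<r<2R}\!\!\!\!v^2d\mu\Big).
\label{trace}
\end{equation}
With the usual Hardy inequality this yields
$\|v/\jr\|\lesssim\|\nabla v\|$.

Split $v=\bar v+\tilde v$ into its spherical mean and the rest. Then
$\|\tilde v/r\|\le\|\nabla v\|$. If this is finite, $\tilde v$ has a
limit in $L^2(d\omega)$ as $r\to0$, and the limit is zero because
$\int_0a\,dr=\infty$. Cutting off $\tilde v$ and freezing $\bar v$ near
the center shows that $\cH$ contains every $v$ of bounded support whose
gradient on $r>0$ has finite norm. In particular the central value of
the field is free to vary.

Let us now formulate the stability problem. Put $\phi=\phi_0+u$ and
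$\partial u=(u_t,\nabla u)$. Let $\Gamma^I$ denote a product of $|I|$
operators chosen among $\partial_t$ and the three generators of
rotations, and define
\begin{gather*}
U_j=\sum_{|I|\le j}|\partial\Gamma^Iu|,\\
\lambda(t)=\sum_{|I|\le8}\Big(\|\jr^{-1}\partial\Gamma^Iu\|^2
+\|\jr^{-2}\Gamma^Iu\|^2\Big).
\end{gather*}
The local energy $\lambda$ satisfies $\lambda\lesssim\|U_8\|^2$. The
size of the initial data is measured by
\begin{equation}
\varepsilon=\|U_8(0)\|+\sup_x U_4(0,x)/\sigma ,
\end{equation}
the higher time derivatives being computed from (\ref{field}). For data
of a fixed shape, $\varepsilon$ is of the order of the amplitude.

\medskip
\noindent\textbf{Theorem.} \textit{Assume (\ref{H1}) and (\ref{H2}).
For every $\Lambda>0$ there is $\varepsilon_0>0$ with the following
property. Let $u(0)$ and $u_t(0)$ be smooth and compactly supported in
$\mathbb R^3\setminus\{0\}$, with $\varepsilon\le\varepsilon_0$. Then
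Eq.~(\ref{field}) has a solution with these data for all $t\ge0$, of
class $C^2$ for $r>0$, and}
\begin{gather}
\sup_t\|U_8\|^2+\int_0^\infty\!\lambda\,dt\lesssim\varepsilon^2,
\qquad U_3\lesssim\varepsilon\sigma,\label{T1}\\
\lim_{t\to\infty}\ \sup_x\Big(|u|+\frac{|\partial u|}{1+p}\Big)=0 .
\label{T2}
\end{gather}
\textit{There is a finite-energy solution $u_+$ of the linearized
equation such that $\|\partial(u-u_+)\|\to0$ as $t\to\infty$. The
solution is unique among those which are $C^2$ for $r>0$ and have
$u(t)\in\cH$, $\|U_1\|$ locally bounded in time and $U_1/\sigma$
uniformly small.}
\medskip

The vanishing of the data near the charge takes the place of
compatibility conditions there. No constant depends on the support,
which may come arbitrarily close to the center. The estimates remain
valid while the wave reaches the singularity and is scattered by it.

To prove the theorem we first isolate the non-linear terms. Regard
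$\frac12f(X)$ as a function $\Phi$ of the four-gradient. Let $G(x,\xi)$
be the remainder of $\Phi(\partial\phi_0+\xi)$ after its Taylor
polynomial of degree two in $\xi$, and denote $\xi$-derivatives of $G$
by upper indices. The soliton accounts exactly for the source in
(\ref{field}), which becomes
\begin{gather}
\cP u+\partial_\alpha G^\alpha(x,\partial u)=0,\label{pert}\\
\cP u=au_{tt}-\nabla\cdot(A\nabla u).\nonumber
\end{gather}
The matrix $A$ has the eigenvalue $b$ in the radial direction and $a$
in the tangential ones. Equation (\ref{pert}) holds across the origin.
This is the condition that the charge is preserved.

Suppose that $|\xi|\le\delta_0\sigma$ with $\delta_0$ small. Then $X$
stays in the domain of $f$, $1+|X|\asymp(1+p)^2$ and
$\dot f(X)\asymp a$. By (\ref{H2}) we have
$|\partial^j\Phi|\lesssim a(1+p)^{2-j}$ for $j\geq2$. The third
derivative consists of terms $\ddot f\,\partial\phi$ and
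$f^{(3)}(\partial\phi)^3$, so it is also bounded by a multiple of
$a(1+p)^{-2}|\partial\phi|$. Since
$|\partial\phi|+r|\nabla\partial\phi_0|\lesssim\sigma$, we obtain, for
$i=0,1$,
\begin{equation}
r^i|\nabla_x^i\partial_\xi^jG|\lesssim
\frac{a\,\sigma^{2-j}}{\jr^2}
\Big(\frac{|\xi|}{\sigma}\Big)^{\max(3-j,0)} .
\label{G}
\end{equation}
The cases $j<3$ follow from $j=3$ by Taylor's formula. The rest of the
proof takes seven steps.

We start with a truncated problem (\underline{step 1}). Multiply $G$ by
$\chi(r/\eta)$, where the smooth function $\chi$ vanishes below $1$ and
equals one above $2$. Take $\eta$ so small that the data vanish for
$r\le2\eta$. The new function, still called $G$, is invariant under
rotations and obeys (\ref{G}) uniformly in $\eta$.

The equation is now linear for $r<\eta$, and it can be solved locally
in time by gluing. Let $H=-a^{-1}\nabla\cdot A\nabla$ be the
self-adjoint operator in $L^2(d\mu)$ with form domain
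$\cH\cap L^2(d\mu)$. Data localized to $r<\eta$ by a radial cutoff are
evolved by the spectral theorem. They belong, with all their angular
derivatives, to the domain of every power of $H$, and both the
evolution and such cutoffs preserve this property. Data localized away
from the origin are evolved by the classical theory of symmetric
hyperbolic systems, applied to $\partial u$. It provides a smooth
solution, which continues while it remains in a compact part of the
domain of hyperbolicity and has bounded first derivatives
\cite{majda}. The propagation speeds are bounded, so the two solutions
agree on an overlap inside $\eta/2<r<\eta$ for times of order $\eta$.

We thus have a solution of bounded support, smooth for $r>0$, with
every $\Gamma^Iu$ continuous in time with values in $\cH$. It continues
as long as $U_0/\sigma$ is small for $r\ge\eta$ and $\partial u$,
$\partial^2u$ are bounded for $r\ge\eta/2$. Until the last step we
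assume that, on an interval $[0,T]$,
\begin{equation}
U_4\le\delta\sigma\qquad(r\ge\eta),
\label{boot}
\end{equation}
where $\delta$ is small, and we write
\[
E=\sup_{[0,T]}\|U_8\|^2,\qquad M=\int_0^T\lambda\,dt .
\]
All constants will be independent of $\eta$, $T$ and $\delta$.

Next we differentiate the equation (\underline{step 2}). The operators
$\Gamma$ generate symmetries of $\cP$ and $G$. Hence $v=\Gamma^Iu$
satisfies
\begin{equation}
\cP v+\partial_\alpha J^\alpha=0,\qquad
J^\alpha=g^{\alpha\beta}\partial_\beta v+F^\alpha,
\label{comm}
\end{equation}
where $J^\alpha$ is the corresponding Lie derivative of
$G^\alpha(x,\partial u)$. For $|I|=0$ we set $g=0$ and
$F^\alpha=G^\alpha$. Otherwise
$g^{\alpha\beta}=G^{\alpha\beta}(x,\partial u)$, and $F$ is a sum of
terms
\[
\partial_\xi^{j+1}G\,[\partial\Gamma^{I_1}u,\dots,\partial\Gamma^{I_j}u],
\]
with $j\ge2$, $|I_i|\ge1$ and $\sum|I_i|=|I|$. Let $D$ stand for
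$\partial_t$ or $\varrho\nabla$. We claim that, for $|I|\le7$,
\begin{gather}
|D\partial v|\lesssim U_{|I|+1},\label{D}\\
|J|\lesssim\frac{\delta a}{\jr^2}U_{|I|},\qquad
|DJ|\lesssim\frac{\delta a}{\jr^2}U_{|I|+1},\label{J}
\end{gather}
and that, for $|I|\le8$,
\begin{equation}
|g|+|Dg|\lesssim\frac{\delta a}{\jr^2},\qquad
|F|+|DF|\lesssim\frac{\delta a}{\jr^2}U_8 .
\label{gF}
\end{equation}

Assign the order $|I|$ to $\partial\Gamma^Iu$ and the order $|I|+1$ to
$D\partial\Gamma^Iu$. In each product which occurs the orders add up to
at most nine, so all factors but one have order at most four. Once
(\ref{D}) is known for them, these factors are $O(\delta\sigma)$ on the
support of $G$. Therefore (\ref{J}) and (\ref{gF}) follow from
(\ref{G}) and (\ref{D}).

We prove (\ref{D}) by induction on $|I|$. A tangential derivative is
$r^{-1}$ times a combination of rotations, so that
$|D\partial v|\lesssim U_{|I|+1}+\varrho|v_{rr}|$. Solving (\ref{comm})
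for $bv_{rr}$ gives $\varrho|v_{rr}|\lesssim U_{|I|+1}+|DJ|/a$. The
induction hypothesis and the above counting give
$|DJ|/a\lesssim\delta(|D\partial v|+U_{|I|+1})$. For small $\delta$
this proves (\ref{D}).

We now show that the energies control the field pointwise
(\underline{step 3}):
\begin{equation}
U_4\lesssim(1+p)\,\lambda^{1/2},\qquad U_4\lesssim\sigma\|U_8\| .
\label{point}
\end{equation}
Near the center the Sobolev inequality alone would allow the growth
$(rm)^{-1/2}$, which is faster than that of $p$. The missing factor
comes from the conservation of the charge. Introduce the static
solution of the linearized equation on $r>0$,
\[
y(r)=\int_0^r\frac{dr'}{n(r')} .
\]
By (\ref{near}), $y\asymp r/m\asymp rp$ and
$d\mu/y\asymp dr\,d\omega/(rp^2)$ for $r\le2$. We shall prove that
\begin{equation}
W\equiv\int_{r<1}U_7^2\,\frac{d\mu}{y}\lesssim\lambda .
\label{W}
\end{equation}

Let $v=\Gamma^Iu$ with $|I|\le7$. The contribution of $v_t$ to $W$ is
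$O(\lambda)$ by (\ref{trace}), since $\int_0^1dr/(rp^2)<\infty$. For
the gradient, take a radial cutoff $\zeta$ equal to one for $r\le1$ and
to zero for $r\ge2$. Put $z=\zeta v$ and $B^i=\zeta J^i$. By
(\ref{comm}) and (\ref{J}),
\begin{equation}
\nabla\cdot(A\nabla z-B)=aS,\qquad\|S\|^2\lesssim\lambda .
\label{ell}
\end{equation}
There is no point source in this equation, so its spherical mean
integrates to
\[
n\bar z_r=r^2\overline{B^r}+\int_0^rm\bar S\,dr'
\]
with no additional constant. As $\int_0^rm\,dr'\asymp rm$, we get
$|\bar z_r|\lesssim|\overline{B^r}|/a+y^{1/2}\|S\|$.

For the non-spherical part let $y_\tau=y+\tau$ with $\tau>0$, and test
(\ref{ell}) with $w=\tilde z/y_\tau\in\cH$. Because $ny'=1$, we have
$n\tilde z_rw_r=ny_\tau w_r^2+\frac12(w^2)_r$. The last term integrates
to zero, since $w$ vanishes at both ends. Therefore
\[
\int y_\tau\,A\nabla w\cdot\nabla w\,d^3x
=\int(B\cdot\nabla w-aSw)\,d^3x .
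\]
The function $w$ has zero mean on spheres and $r^2\lesssim y$ on its
support. Hence
$\|w\|\lesssim\|y_\tau^{1/2}w/r\|\le\|y_\tau^{1/2}\nabla w\|$, and
\[
\|y_\tau^{1/2}\nabla w\|\lesssim\|y^{-1/2}B/a\|+\|S\| .
\]
Moreover $|\nabla\tilde z|\lesssim y_\tau(|\nabla w|+|w|/r)$, because
$1/n\lesssim y/r$. Letting $\tau\to0$ and adding the spherical part, we
find
\[
\|y^{-1/2}\nabla z\|\lesssim\|y^{-1/2}B/a\|+\|S\| .
\]
The right side is finite, since $B=0$ for $r<\eta$. So $W$ is finite,
and (\ref{J}) gives $W\lesssim\lambda+\delta^2W$. This proves
(\ref{W}).

Now apply the Sobolev inequality with one radial and two angular
derivatives, and use (\ref{D}). At radius $r$ it gives
\begin{align*}
U_4^2&\lesssim\int_{r/2}^r\!\int U_7^2\,d\omega\,\frac{dr'}{r'}
\lesssim p^2W&&(r\le1),\\
U_4^2&\lesssim r^{-2}\int_{r<r'<r+1}U_7^2\,d\mu&&(r\ge1).
\end{align*}
Both inequalities (\ref{point}) follow.

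We turn to the integral identities (\underline{step 4}). Let
$v=\Gamma^Iu$ with $|I|\le8$, and multiply (\ref{comm}) by $v_t$. The
term $\cP v$ gives the time derivative of
$\frac12\int(av_t^2+A\nabla v\cdot\nabla v)\,d^3x
\asymp\|\partial v\|^2$. By the symmetry of $g$, the product
$v_t\,\partial_\alpha J^\alpha$ equals
\[
\tfrac12(\partial_tg^{\alpha\beta})\,\partial_\alpha v\,\partial_\beta v
+(\partial_tF^\alpha)\,\partial_\alpha v,
\]
up to a spatial divergence and the time derivative of a density of size
$|g||\partial v|^2+|F||\partial v|$. Summing over $I$ and using
(\ref{gF}),
\begin{equation}
E\lesssim\varepsilon^2+\delta(E+M).
\label{energy}
\end{equation}

To estimate $M$ we multiply instead by $h(r)v_r+k(r)v$. We take $h$ and
$k'$ Lipschitz, $k$ constant near the center, and
$|h|\lesssim\varrho$, $|h'|\lesssim1$, $|k|+|k'|\lesssim\jr^{-1}$.
After integration by parts, $\cP v$ contributes the following density
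with respect to $dt\,dr\,d\omega$:
\begin{equation}
Q=q_0mv_t^2+q_1nv_r^2+q_2a|\nabla_\omega v|^2+q_3v^2,
\end{equation}
where $\nabla_\omega$ is the gradient on the unit sphere and
\begin{equation}
\begin{aligned}
q_0&=\frac{h'}2+\frac{hm'}{2m}-k,&\quad q_1&=h'-\frac{hc'}{c}-q_0,\\
q_2&=\frac hr-q_0,& q_3&=-\tfrac12(nk')'.
\end{aligned}
\label{q}
\end{equation}
The center contributes nothing. Indeed $kv\in\cH$ is an allowed test
function. The flux produced by $hv_r$ through a small sphere is
$O(rm\iint|\partial v|^2d\omega\,dt)$, and this tends to zero along a
sequence of radii because the energy is finite.

The terms at $t=0$ and $t=T$ are $O(E)$ by the Hardy inequality. In the
terms containing $g$ we integrate by parts and again use its symmetry.
We also integrate $kv\,\partial_iF^i$ by parts. The remaining
non-linear terms are then bounded by a multiple of
\[
\big[(|g|+|Dg|)|\partial v|+|F|+|DF|\big]\,
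\big(|\partial v|+|v|/\jr\big).
\]
By (\ref{gF}) we conclude that
\begin{equation}
\int_0^T\!\!\iint Q\,dr\,d\omega\,dt\lesssim E+\delta M .
\label{mor}
\end{equation}

We use this inequality with two multipliers (\underline{step 5}). For
the first, take $h=r$ and $k=0$ on a small ball $r\le r_0$. There
$q_3=0$, and by (\ref{near})
\begin{equation}
(q_0,q_1,q_2)\to\tfrac12(1+\kappa,\,1-\kappa,\,1-\kappa)\quad(r\to0).
\end{equation}
Thus \textit{the finite-energy condition $\kappa<1$ is what makes $Q$
positive at the center}.

For $r\ge r_1$ take $h=C_1(1-1/r)$ and $k=h/r$. By (\ref{far}), $q_0$
and $q_1$ equal $C_1[\frac12r^{-2}+O(r^{-5})]$, while
$q_2\sim C_1/r$ and $q_3=C_1[br^{-2}+O(r^{-5})]$. All four are positive
if $r_1$ is large, whatever $C_1>0$ is. Choose $C_1$ so large that the
two pieces of $h$ can be joined smoothly with $h'/h>\max(0,c'/c)$. A
partition of unity then joins the two pieces of $q_0$ in such a way
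that
\begin{equation}
0<q_0<\min\big(h/r,\ h',\ h'-hc'/c\big),
\label{join}
\end{equation}
and the first formula in (\ref{q}) defines $k$. Now
$q_0,q_1,q_2\gtrsim\jr^{-2}$ everywhere, and $q_3$ can be negative only
for $r_0<r<r_1$.

By (\ref{mor}) and (\ref{trace}), the contribution of $v$ to $M$ is
bounded by a multiple of $E+\delta M$ plus the integral of $v^2$ over
this shell. If $|I|\ge1$, then $|v|\lesssim U_{|I|-1}$ on the shell.
Induction on $|I|$ therefore gives
\begin{equation}
M\lesssim E+\delta M+\int_0^T\!\!\int_{r<r_1}u^2\,d\mu\,dt .
\label{M1}
\end{equation}

The second multiplier is applied to $v=u$ only. For a large fixed
$R\ge r_1$ let
\begin{align*}
h&=\tfrac12\max(3r-R,0),&k&=1&&(r\le R),\\
h&=2R-R^2/r,&k&=h/r&&(r\ge R).
\end{align*}
The functions $h$, $k$ and $k'$ are continuous. For $r<R$, $q_3$
vanishes and $q_0$ is bounded. For $r<R/3$ we have $q_1=q_2=1$, and for
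$R/3<r<R$ we have $q_1,q_2\ge\frac14-O(R^{-4})$. For $r>R$, up to
errors $O(Rr^{-5})$,
\[
q_0=q_1=\frac{R^2}{2r^2},\qquad q_2\ge\frac R{2r},\qquad
q_3=\frac{bR^2}{r^2}.
\]
The only term of $Q$ which can be negative is thus the one in $u_t^2$,
for $r<R$. By (\ref{trace}), the positive terms control the last
integral in (\ref{M1}). Hence
\begin{equation}
M\lesssim E+\delta M+Y,\qquad Y=\int_0^T\!\!\int_{r<R}u_t^2\,d\mu\,dt .
\label{M2}
\end{equation}

It remains to bound $Y$ (\underline{step 6}). We separate frequencies
and use an exponential weight, a device familiar from linear local
energy estimates \cite{mst}. We may suppose $T>3$, since otherwise
$Y\lesssim E$. Let $\theta(t)$ be a cutoff supported in $[0,T]$, equal
to one on $[1,T-1]$, with derivatives bounded independently of $T$.
Replacing $u_t$ by $\theta u_t$ changes $Y$ by $O(E)$.

Fix small numbers $r_2,\tau>0$ and a large integer $\ell_0$. Let $\Pi$
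be a smooth Fourier multiplier in time, with values in $[0,1]$, equal
to one for frequencies of modulus below $\tau$ and to zero above
$2\tau$. Three parts of $Y$ are small:

a) The ball $r<r_2$ contributes $O(M\int_0^{r_2}m\,dr)$, by
(\ref{trace}) applied to $u_t$.

b) The spherical harmonics of degree $\ell>\ell_0$ contribute
$O(M/\ell_0^2)$, since $M$ controls $\nabla_\omega u_t$.

c) The low frequencies contribute $O(\tau^2M+E)$, since
$\Pi(\theta u_t)=\partial_t\Pi(\theta u)-\Pi(\theta'u)$.

The constants in these bounds do not depend on $r_2$, $\ell_0$ or
$\tau$. We fix the three parameters so that these multiples of $M$ are
absorbed by the left side of (\ref{M2}).

Now let $v(t,r)$ be the coefficient in $u_t$ of one of the finitely
many real harmonics with $\ell\le\ell_0$. Put
$s=\int_0^rdr'/c\asymp r$ and $\psi=(mn)^{1/4}v$. Equation (\ref{comm})
for $u_t$ becomes
\begin{gather}
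\psi_{tt}-\psi_{ss}+V\psi=(mn)^{1/4}S_\ell,\label{radial}\\
V=\frac{\ell(\ell+1)}{r^2}+\frac{\partial_s^2(mn)^{1/4}}{(mn)^{1/4}},
\qquad|V|\le\frac{C_2}{s^2}.\nonumber
\end{gather}
Here $S_\ell$ is the corresponding coefficient of
$-a^{-1}\partial_\alpha J^\alpha$, a function which by (\ref{J}) is
$O(\delta\varrho^{-1}\jr^{-2}U_2)$. The function
$w=(1-\Pi)(\theta\psi)$ solves (\ref{radial}) for all real $t$, with
the right side replaced by
\[
\Psi=(1-\Pi)\big[\theta(mn)^{1/4}S_\ell+2\theta'\psi_t+\theta''\psi\big].
\]
By Plancherel's theorem, $\tau^2\int w^2dt\le\int w_t^2dt$ at each $s$.

Multiply the equation by $\gamma w_s$, where
$\gamma(s)=\exp[-2C_2/(\tau s)]$. The derivative terms give
$\frac12\iint\gamma'(w_t^2+w_s^2)$. Since
$\gamma|V|\le\tau\gamma'/2$, the potential term is at most half as
large in absolute value. Therefore
\[
\tau^2\iint\gamma'w^2\,ds\,dt\le4\,\Big|\iint\gamma\,\Psi w_s\,ds\,dt\Big| .
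\]
To bound the right side, note that $\gamma\varrho^{-2}$ is bounded and
that $|\psi_s|\lesssim\varrho^{-1}m^{1/2}(|v_r|+|v|/\jr)$. Also,
$1-\Pi$ is convolution in time with a finite measure. The term with
$S_\ell$ is then $O(\delta M)$ by the Schwarz inequality. The terms of
$\Psi$ containing $\theta'$ and $\theta''$ are $O(E^{1/2})$ in
$L^1_tL^2_s$, while $\gamma w_s$ is $O(E^{1/2})$ in $L^\infty_tL^2_s$.
As $\gamma'$ has a positive minimum for $r_2\le r\le R$, the remaining
part of $Y$ is $O(E+\delta M)$. We arrive at
\begin{equation}
M\lesssim E+\delta M .
\label{M3}
\end{equation}

We can now complete the proof (\underline{step 7}). Fix $\delta$ so
small that all the above absorptions are valid. Then (\ref{energy}) and
(\ref{M3}) give $E+M\lesssim\varepsilon^2$, and (\ref{point}) gives
$U_4\lesssim\varepsilon\sigma$. If $\varepsilon_0$ is small,
(\ref{boot}) holds initially and is recovered with $\delta/2$ in place
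of $\delta$. By continuity, (\ref{D}) and the continuation criterion of
step 1, the truncated solution is global and obeys these bounds
uniformly in $\eta$.

Put $\Theta(t)=\sup_xU_1/(1+p)$. By (\ref{point}),
$\int_0^\infty\Theta^2dt\lesssim\varepsilon^2$. Integration from
infinity and the Sobolev inequality on spheres give
$|u|\lesssim\varepsilon r^{-1/2}$ for $r\ge1$. Hence, for any $R'\ge1$,
\begin{equation}
\sup_x|u|\lesssim\frac{\varepsilon}{\sqrt{R'}}
+\Theta(t)\int_0^{R'}(1+p)\,dr .
\label{sup}
\end{equation}

By (\ref{D}) and the Arzel\`a-Ascoli theorem, there is a sequence
$\eta\to0$ along which $u$ and the $\partial\Gamma^Iu$ with $|I|\le3$
converge locally uniformly on $r>0$. The equation then gives the
convergence of $u_{rr}$, so the limit is $C^2$ there. All the bounds
pass to the limit by lower semicontinuity, which proves (\ref{T1}). The
currents in (\ref{pert}) are dominated by a multiple of $a\sigma$,
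which is $O(r^{-2})$ at the center and so is locally integrable. The
limit therefore solves (\ref{field}) across the origin, with the same
charge.

The function $\Theta$ is square integrable, and it is Lipschitz because
$U_2\lesssim\varepsilon\sigma$. So $\Theta\to0$, and (\ref{sup}) proves
(\ref{T2}).

To obtain $u_+$, observe that (\ref{G}) gives
\[
\|G^\alpha/a\|+\|\partial_tG^\alpha/a\|\lesssim\Theta\,\lambda^{1/2},
\]
which is integrable in time and tends to zero. Define $z(t)\in\cH$ by
$\nabla\cdot A\nabla z=\partial_iG^i$, using the Riesz theorem. Then
$\|\nabla z\|+\|\nabla z_t\|\lesssim\Theta\lambda^{1/2}$. The pair
$(u-z,u_t)$ satisfies the first-order form of the linearized equation
with the source $-(z_t,\partial_tG^0/a)$. This source is integrable in
time in $\cH\times L^2(d\mu)$, where the linearized evolution preserves
the energy. Duhamel's integral thus converges at $t=\infty$ and defines
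$u_+$.

Finally, the difference $v$ of two solutions in the uniqueness class
satisfies (\ref{comm}) with $F=0$, where $g$ is the average of
$G^{\alpha\beta}$ over the segment joining their gradients. Both $g/a$
and $\partial_tg/a$ are small, and $v_t\in\cH\cap L^2(d\mu)$ is an
allowed test function. The energy identity and Gronwall's lemma give
$v=0$. The theorem is proved.

The result extends to $N$-component fields with
$X=\sum_i\partial_\alpha\phi_i\,\partial^\alpha\phi_i$, the constants
now depending also on $N$. An internal rotation brings the charges to
the form $(\Lambda,0,\dots,0)$. The linearized operator is then
diagonal. It equals $\cP$ on the first component, and on the others it
is $\cP$ with $b$ replaced by $a$, so that $n=m$ and $c=1$. Both
operators satisfy (\ref{far}) and (\ref{near}), and (\ref{G}) holds
with $\xi\in\mathbb R^{4N}$. The $g^{\alpha\beta}$ become matrices with
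$(g^{\alpha\beta})^T=g^{\beta\alpha}$, which is the symmetry needed in
steps 1 and 4. The linear estimates of steps 3 and 6 are applied to
each component separately.

We must only check that the same multipliers serve for all components.
In (\ref{q}), $q_0$ and $q_2$ do not involve $n$. For $c=1$ we have
$q_1=h'-q_0$, which for the first multiplier is positive by
(\ref{join}). The remaining signs in step 5 used only (\ref{far}) and
(\ref{near}). Hence \textit{the theorem holds for every $N$}, with
perturbations in all internal directions.

Let us now examine the other families of Ref.~\cite{dr07}. The energy
density is $\rho=2\dot f\phi_t^2-f$, and the coefficient of $\phi_{tt}$
in (\ref{field}) is $\dot f+2\phi_t^2\ddot f$. For the models treated
above, consider data compactly supported in $r>0$ with
$|\partial u|/\sigma$ small. By (\ref{G}), this coefficient is then
comparable to $a$, and the energy exceeds that of the soliton by an
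amount comparable to $\|\partial u\|^2$. Both properties fail in every
model of case A-2, where $p$ increases to a finite $p_*$ as $r\to0$ and
$\dot f$ diverges at $X=-p_*^2$.

To see this, fix a small $\vartheta>0$. Let $\chi(r)\in[0,1]$ be smooth
and supported in a small shell $\tau<r<2\tau$, and take there
\begin{equation}
\phi_t=\vartheta\chi,\qquad
\phi_r^2=(1-\chi^2)p^2+\chi^2\big(p_*^2+\tfrac12\vartheta^2\big).
\end{equation}
Then $X$ lies between $-p^2$ and $-p_*^2+\vartheta^2/2$, inside the
domain of $f$. Let $d$ be the integral of $\phi_r-p$ across the shell.
Subtract from $\phi_r$ the product of $d$ and a fixed bump of unit
integral on $1<r<2$. The resulting data are compactly supported in
$r>0$, and $|\partial u|=O(\vartheta)$ for small $\tau$.

As $\chi$ tends to the indicator function of the shell, $d$ becomes
comparable to $\tau$ and the energy of the shell increases by at most
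$O(\tau^3)$, with constants depending on $\vartheta$. By (\ref{sss}),
the energy in $1<r<2$ changes by $-8\pi\Lambda d+O(d^2)$. The total
change is negative for small $\tau$. Thus \textit{no A-2 soliton is a
local minimum of the energy, at fixed charge, in the uniform norm of
$\partial u$}. This is compatible with the positive second variation
found in \cite{dr07}, because the expansion is not uniform at the
center.

If we take instead $\phi_r^2=p^2+\vartheta^2\chi^2$, then $X=X_0$ in
the shell. Since $\ln\dot f$ diverges at the left end of a bounded
interval, $\ddot f/\dot f$ is unbounded below. For any $\vartheta$ we
can therefore place the shell so that the coefficient of $\phi_{tt}$
changes sign. Such a breakdown of the Cauchy problem has been found for
large fluctuations in other screening models \cite{brito}. Here it
occurs at arbitrarily small amplitude. In cases B-1 and B-3, $\ddot f$
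is unbounded at $X=0$, and this value is reached by the arbitrarily
small perturbation $\phi_t=p$ on a distant shell. Of the six families,
A-1, B-2 is therefore the only one in which the equation can remain
regular under all small perturbations of the gradient.

Some comments on the scope of these results are in order. The last
constructions are obstructions in the uniform norm of the gradient.
They do not prove dynamical instability, and the stability of the BI
soliton in a stronger norm, or with a time slicing adapted to the
solution, remains open. Our theorem concerns small perturbations and a
charge held at rest. It does not address the recoil of a free soliton,
strong external fields or gauge fields.

The mechanism of stability also differs from the one described in
\cite{dr07}, where a discrete spectrum of oscillating modes of finite
norm was reported. Under (\ref{H1}) and (\ref{H2}) there are no such
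modes. The potential in (\ref{radial}) is integrable at infinity, so a
non-zero mode of non-zero frequency is asymptotically sinusoidal in $s$
and has infinite norm. These solitons keep their identity in weak
fields because they radiate the disturbance away.

\end{document}
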